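\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wid}{\mathrm{wid}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\oD}{\overline{D}}

\begin{document}

\title{Squares and higher powers in free metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every product of squares in the free metabelian group $\M_n$ of rank $n\ge 2$ is a product of $2n+1$ squares, and we show that this number cannot be lowered. For $n=2$ this decides between the values $4$ and $5$ left open by Barmak. For $p$-th powers in $\M_2$, with $p$ an odd prime, the optimal number is $2p$. For $k$-th powers with $k$ arbitrary we find the order of growth in the rank and, in rank two, an asymptotic formula in $k$. The same methods give the order of the free metabelian group of rank two and prime power exponent.
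\end{abstract}

\maketitle

\footnotesize
\tableofcontents
\normalsize

\section{Introduction}

Given a group $\Gamma$ and $k\ge 2$, let $\Gamma^k$ be the subgroup generated by the $k$-th powers. The \textit{width} $\wid_k(\Gamma)$ is the least $m$ such that every element of $\Gamma^k$ is a product of $m$ $k$-th powers. For $k=2$ it is also called the \textit{square length}. It is infinite for non-cyclic free groups and finite for finitely generated metabelian groups (see \cite{Seg}). We study this number for the free metabelian group $\M_n$ of rank $n\ge 2$.

The corresponding problem for commutators was studied by Allambergenov and Roman'kov \cite{AR} and by Bavard and Meigniez \cite{BaMe}. For powers, Smirnova \cite{Smi} proved that the free nilpotent group of rank $n$ and class $2$ has width $2\lfloor n/2\rfloor+1$ for $k$ even and $1$ for $k$ odd, and Akhavan-Malayeri \cite{Akh} studied squares in rank $2$ and class $3$. Using the winding invariant, which identifies $\M_2'$ with a ring of Laurent polynomials, Barmak proved the following \cite[Section 6.2]{Bar}.

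\begin{teo}[Barmak]
The square length of $\M_2$ is $4$ or $5$.
\end{teo}

We will see that the right value is $5$. More generally, we prove in Theorem \ref{squares} that
$$\wid_2(\M_n)=2n+1 \quad \textrm{for every } n\ge 2.$$
The upper bound comes from known results. For the lower bound we associate a self-dual binary code with each expression of a certain element as a product of $2n$ squares. The obstruction is visible in a finite quotient, so $2n+1$ is also the largest square length of a finite $2$-group with $n$ generators (Corollary \ref{finite}).

The rest of the article deals with all the other exponents. Throughout, $q=p^e$ runs over the prime power factors in the factorization of $k$, the largest of them is $Q$, and $\sigma(q)=1+p+\ldots+p^e$. In Section \ref{secrank} we prove that for $k$ fixed, $\wid_k(\M_n)$ has order of growth exactly $n^{Q-1}$ (Theorem \ref{growth}). In Section \ref{sectwo} we prove that
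$$\wid_p(\M_2)=2p \quad (p \textrm{ an odd prime}), \qquad \wid_k(\M_2)\sim Q+\sum_q \sigma(q) \quad (k\to\infty)$$
(Theorems \ref{prime} and \ref{asym}). We do not find the exact width when $k$ is composite, nor when $k\ge3$ and $n\ge 3$.

The free metabelian groups of prime power exponent are finite, and the problem of finding their order has been open already in rank two (see \cite{New} and \cite[Section 2]{Bar2}). In Section \ref{secorder} we obtain a formula for $|\M_2/\M_2^q|$ from the description of $\M_2^q$ used in the proof of Theorem \ref{asym}.

Two of our tools come from earlier work. Lemma \ref{absorb} is the idea that Barmak uses for the upper bound in his theorem, and the ideal $\Sigma$ of Section \ref{secfox} is the cyclotomic ideal of Bachmuth, Heilbronn and Mochizuki \cite{BHM}.

\section{Fox derivatives and products of $k$-th powers} \label{secfox}

Let $F$ be the free group with basis $x_1,\ldots,x_n$ and let $M=\M_n=F/F''$. We identify $A=M/M'$ with the group of monomials of $R=\Z[X_1^{\pm1},\ldots,X_n^{\pm1}]$ and denote by $\overline g\in A$ the class of $g$. For $B\leqslant A$, $M_B$ is the preimage of $B$ in $M$ and $I_B\subseteq R$ is the ideal generated by the elements $b-1$ with $b\in B$. We put $I=I_A$ and $[g,h]=ghg^{-1}h^{-1}$. Conjugation makes $M'$ an $R$-module, which we write additively when convenient. A character $\chi:A\to\mathbb C^*$ extends to a ring homomorphism on $R$, and we apply it to vectors coordinatewise.

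The Fox derivatives \cite{Fox} give a map $D=(\partial_1,\ldots,\partial_n):M\to R^n$ determined by $Dx_i=\mathbf e_i$ and $D(gh)=Dg+\overline gDh$. It satisfies $\sum_i(X_i-1)\partial_ig=\overline g-1$, and
$$D[x_i,x_j]=(1-X_j)\mathbf e_i+(X_i-1)\mathbf e_j.$$
By Magnus' theorem \cite{Mag}, $D$ modulo $I_B$ is a homomorphism on $M_B$ with kernel $M_B'$. Its image is the group of $1$-cycles of the Cayley graph of $A/B$, and it turns conjugation by $g$ into multiplication by $\overline g$. For $n=2$ we call the generators $x,y$ and the variables $X,Y$. Then $M'$ is a free $R$-module with basis $[x,y]$, and the coefficient $P_z\in R$ of $z\in M'$ is its \textit{winding invariant} \cite{Bar}.

Let $\nu_k(a)=1+a+\ldots+a^{k-1}$. Whenever $w=g_1^k\ldots g_m^k$ we write $a_i=\overline g_i$ and $u_i=(a_1\ldots a_{i-1})^k$. Then
\begin{equation}\label{eqfox}
Dw=\sum_i u_i\,\nu_k(a_i)\,Dg_i .
\end{equation}
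In particular, if $\chi^k=1$,
\begin{equation}\label{eqchar}
\chi(Dw)=k\sum_{i:\ \chi(a_i)=1}\chi(Dg_i).
\end{equation}

\begin{lema}\label{absorb}
Let $w=g_1^k\ldots g_m^k$ and let $J=\langle \nu_k(a_1),\ldots,\nu_k(a_m)\rangle\subseteq R$. If $z\in JM'$, then $zw$ is a product of $m$ $k$-th powers.
\end{lema}
\begin{proof}
For $c\in M'$ we have $(cg)^k=(\nu_k(\overline g)c)\,g^k$. Thus, replacing each $g_i$ by $c_ig_i$ with $c_i\in M'$ multiplies $w$ on the left by $\sum u_i\nu_k(a_i)c_i$. This is an arbitrary element of $JM'$.
\end{proof}

Let $\Sigma\subseteq R$ be the ideal generated by all the $\nu_k(a)$, $a\in A$. Then $\Sigma M'\leqslant M^k$, and the class of $g^k$ in $\CC=M^k/\Sigma M'$ depends only on $a=\overline g$. We call it $\kappa(a)$. Since $g$ and its conjugates give the same class, $\CC$ is central in $M/\Sigma M'$. Therefore, writing $\CC$ additively,
$$\kappa(a^j)=j\kappa(a),\qquad \kappa(ab^k)=\kappa(a)+k\kappa(b).$$
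It follows that every element of $k\CC$ has the form $\kappa(b^k)$. Also, $\kappa$ induces a map from $G=A/A^k$ to $\CC/k\CC$ which is a homomorphism on each cyclic subgroup.

The group $G$ is the product of its Sylow subgroups $G_q\cong A/A^q$. The components $a_q$ of $a\in G$ are powers of $a$, so $\kappa(a)=\sum_q\kappa(a_q)$. Let $\Sigma_q\subseteq\Z[G_q]$ be the ideal generated by the $\nu_q(a)$ with $a\in G_q$. Let $\mathfrak m_q$ be generated by $p$ and the augmentation ideal of $\Z[G_q]$, and let $V_q=\Sigma_q/\mathfrak m_q\Sigma_q$, a vector space over the field $\FF_p$.

\begin{lema}\label{reduction}
Let $w\in M^k$ and $a_1,\ldots,a_m\in G$. Suppose that the class of $w$ in $\CC/k\CC$ is $\sum\kappa(a_i)$ and that, for every $q$, the elements $\nu_q(a_i)$ with $a_i\in G_q$ span $V_q$. Then $w$ is a product of $m+2n+1$ $k$-th powers.
\end{lema}
\begin{proof}
Lift the $a_i$ to $A$. Add to the list the $2n$ monomials $X_j^{\pm1}$ and a monomial $b^k$, chosen so that the values of $\kappa$ on the list add up to the class of $w$ in $\CC$. By Lemma \ref{absorb} it suffices to show that the ideal $J$ generated by the corresponding values of $\nu_k$ is $\Sigma$. Since $J$ contains $I_{A^k}$ and $k$, we can check this in $\Z_{(p)}[G]$ for each prime $p|k$. There $\nu_k(a)$ is a multiple of $\nu_q(a_q)$, and it equals $\frac kq\nu_q(a)$ if $a\in G_q$. So the claim follows from Nakayama's lemma for the local ring $\Z_{(p)}[G_q]$.
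\end{proof}

\section{Square length in $\M_n$}

\subsection{The upper bound}

The next result combines the bound for commutators of \cite{AR,BaMe} with a classical identity (see \cite{LN}). We recall the argument.

\begin{prop}\label{upper}
$\wid_2(\M_n)\le 2n+1$.
\end{prop}
\begin{proof}
Commutators are bilinear modulo $IM'$, so every $z\in M'$ is congruent modulo $IM'$ to a product $\prod_{i=1}^n[h_i,x_i]$. Replacing $h_i$ by $c_ih_i$ with $c_i\in M'$ adds $\sum(1-X_i)c_i$. Thus $z$ is a product of $n$ commutators. An element of $M^2$ has the form $g^2z$ with $z\in M'$, and we apply $n$ times the identity
$$g^2[u,v]=(g^2ug^{-1})^2(gu^{-1}g^{-1}vg^{-1})^2(gv^{-1})^2. \qedhere$$
\end{proof}

\subsection{An element which is not a product of $2n$ squares}

\begin{lema}\label{matrices}
For $n\ge3$ there is a linear map $\beta$ from $\FF_2^n$ to the space of alternating $n\times n$ matrices over $\FF_2$ such that $\beta(t)t\neq0$ for every $t\ne0$.
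\end{lema}
\begin{proof}
For $n=3$ take a matrix $L$ with no eigenvalue in $\FF_2$ and define $\beta(t)u$ to be the cross product $Lt\times u$. Suppose $\beta$ has been constructed for $n$. Choose $t_0\ne0$ and a matrix $N$ with $Nt_0=\beta(t_0)t_0$. The map $t\mapsto\beta(t)t+Nt$ from $\FF_2^n$ to itself is not injective, so it misses some vector $v$. For $(t,s)\in\FF_2^{n}\times\FF_2$ define
$$\beta'(t,s)=\begin{pmatrix}\beta(t)&Nt+sv\\(Nt+sv)^{\top}&0\end{pmatrix}.$$
The first $n$ coordinates of $\beta'(t,s)\binom ts$ are $\beta(t)t$ if $s=0$ and $\beta(t)t+Nt+v$ if $s=1$. They vanish only for $(t,s)=0$.
\end{proof}

We define an element $z\in M'$. If $n=2$, let
$$P_z=(S_1^2+S_1S_2+S_2^2)^2,\qquad \textrm{where } S_1=X-1,\ S_2=Y-1.$$
If $n\ge3$, let $b_{ij}$ be a monomial whose exponents modulo $2$ are the coefficients of the linear form $\beta_{ij}$, and let
$$z=\sum_{i<j}(b_{ij}-1)^2[x_i,x_j].$$

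\begin{lema}\label{props}
(i) $\chi(Dz)\ne0$ for every non-trivial character $\chi$ whose order is a power of $2$.

(ii) Let $B\leqslant A$ be such that $A/B$ has no non-trivial element of odd order. If $Dz\equiv0$ modulo $\langle 2,I_B\rangle$, then $A^4\leqslant B$ and $z\in\langle 2,I_B\rangle M'$.
\end{lema}
\begin{proof}
Let $d=5$ if $n=2$ and $d=3$ otherwise. Consider a substitution $X_i\mapsto T^{t_i}$, where the integers $t_i$ are not all even. It maps $Dz$ to $(T-1)^dv(T)$ with $v\in\Z[T^{\pm1}]^n$. Modulo $2$, $v(1)$ is $(t_1^2+t_1t_2+t_2^2)(t_2,t_1)$ if $n=2$ and $\beta(t)t$ if $n\ge3$. So $v(1)\not\equiv0$ modulo $2$. Every epimorphism from $A$ onto a non-trivial cyclic $2$-group is given by such a substitution, with $T$ a generator.

For (i) put $T=\zeta$, a root of unity of order $2^j>1$. Since $\Z[\zeta]/\langle\zeta-1\rangle=\FF_2$, we have $v(\zeta)\ne0$.

For (ii) note that the group algebra over $\FF_2$ of a cyclic group of order $2^j$ is $\FF_2[T]/(T-1)^{2^j}$. Hence $A/B$ has no cyclic quotient of order $2^j>d$. If $n\ge3$ this says that $A^2\leqslant B$, and then $(b_{ij}-1)^2\in\langle2,I_B\rangle$. If $n=2$ it says that $A^4\leqslant B$. Now $P_z\equiv S_1^4+S_1^2S_2^2+S_2^4$ modulo $2$, so the image of $\partial_2z=S_1P_z$ in $\FF_2[A/A^4]=\FF_2[S_1,S_2]/\langle S_1^4,S_2^4\rangle$ is $S_1^3S_2^2\neq0$. Thus $B\ne A^4$, and the squares of $A/B$ form a group $\{1,c\}$ of order at most $2$. In $\FF_2[A/B]$ each of $S_1^2,S_2^2$ is $0$ or $c-1$, and $(c-1)^2=0$. Therefore $P_z\in\langle2,I_B\rangle$.
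\end{proof}

\begin{teo}\label{squares}
For every $n\ge2$ the square length of $\M_n$ is $2n+1$.
\end{teo}
\begin{proof}
We have $z\in M'\leqslant M^2$, so by Proposition \ref{upper} we only have to show that $z$ is not a product of $2n$ squares. Suppose $z=g_1^2\ldots g_{2n}^2$.

\textit{Step 1. A code of dimension $n$.} Let $B\leqslant A$ be the preimage of the subgroup of elements of odd order of $A/\langle a_1,\ldots,a_{2n}\rangle$. By Equation (\ref{eqfox}), $Dz\equiv0$ modulo $\langle2,I_B\rangle$. By Lemma \ref{props}, $A^4\leqslant B$ and $z\in\langle2,I_B\rangle M'$. In particular $B\cong\Z^n$. Since the $a_i$ generate a subgroup of odd index in $B$, the space
$$V=\{(f(a_1),\ldots,f(a_{2n}))\ |\ f\in\mathrm{Hom}(B,\FF_2)\}\subseteq\FF_2^{2n}$$
has dimension $n$.

\textit{Step 2. The code is self-dual.} Let $f,f'\in\mathrm{Hom}(B,\FF_2)$. The preimage $F_B$ of $B$ in $F$ is free, so there is a homomorphism from $F_B$ to the unitriangular group $UT_3(\FF_2)$ of the form
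$$\rho(g)=\begin{pmatrix}1&f(\overline g)&*\\0&1&f'(\overline g)\\0&0&1\end{pmatrix}.$$
It maps $F'$ into the center, which has order $2$. Hence it kills $(F')^2$ and $[F_B,F']\supseteq F''$. Thus $\rho$ is defined on $M_B$ and it is trivial on $\langle2,I_B\rangle M'$, so $\rho(z)=1$. On the other hand $\rho(g_i)^2$ is central, with upper right entry $f(a_i)f'(a_i)$. We conclude that $\sum_if(a_i)f'(a_i)=0$. So $V\subseteq V^\perp$, and by Step 1, $V=V^\perp$.

\textit{Step 3. A character which kills $Dz$.} Each vector of $V$ is orthogonal to itself, and then to $(1,\ldots,1)$. Thus $(1,\ldots,1)\in V^\perp=V$. That is, there is a homomorphism $B\to\{\pm1\}$ which maps every $a_i$ to $-1$. Extend it to a character $\chi$ of $A$. Then $\chi\ne1$ and $\chi^8=1$. Equation (\ref{eqfox}) gives $\chi(Dz)=0$, which contradicts Lemma \ref{props}.
\end{proof}

\begin{coro}\label{finite}
Let $n\ge2$. The largest square length of a finite $2$-group with $n$ generators is $2n+1$. This is also the square length of the free nilpotent groups of rank $n$ and sufficiently large class.
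\end{coro}
\begin{proof}
In a nilpotent group with $n$ generators, every element of the derived subgroup is a product of $n$ commutators \cite[Section 1.2]{Seg}. So the upper bound follows as in Proposition \ref{upper}.

Let $\mathfrak m=\langle2,I\rangle$. Let $U$ consist of the elements $u\in M_{A^4}$ which satisfy $Du\in\mathfrak m^6R^n$ and are killed by every homomorphism $M_{A^4}\to UT_3(\FF_2)$. The first condition defines the kernel of the representation $g\mapsto\left(\begin{smallmatrix}\overline g&Dg\\0&1\end{smallmatrix}\right)$ over $R/\mathfrak m^6$. Hence $U$ is normal and $M/U$ is a finite $2$-group. The terms shown to be non-zero in Lemma \ref{props} have degree at most $5$, so they are not affected when we add $Du$ to $Dz$ for $u\in U$. Also $\rho(u)=1$ in Step 2. Thus the proof of Theorem \ref{squares} shows that no element of $zU$ is a product of $2n$ squares. Finally, $M/U$ is a quotient of every free nilpotent group of rank $n$ and large class.
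\end{proof}

\section{Higher powers and growth with the rank}\label{secrank}

For a map $\phi$ between abelian groups let $\Delta_b\phi(a)=\phi(ab)-\phi(a)$. Recall that $\phi$ is \textit{polynomial of degree at most $d$} if all its $(d+1)$-fold differences vanish. Part (i) below is close to a result of \L aba and Trainor \cite{LT} on characteristic functions of hyperplanes over $\Z/q$.

\begin{lema}\label{poly}
(i) The map $\nu_q:G_q\to V_q$ is polynomial of degree at most $q-1$.

(ii) The map $\kappa:G_q\to\CC/k\CC$ is polynomial of degree at most $q$.
\end{lema}
\begin{proof}
(i) Let $a,b_0,\ldots,b_{q-1}\in G_q$. For a set $T$ of indices put $b_T=\prod_{l\in T}b_l$. Then
$$\sum_T\Big(\prod_{l\notin T}(-b_l^{\,l})\Big)\nu_q(ab_T)=\sum_{j=0}^{q-1}a^j\prod_{l=0}^{q-1}(b_l^{\,j}-b_l^{\,l})=0,$$
and $G_q$ acts trivially on $V_q$.

(ii) Take $g,h_0,\ldots,h_q\in M$ with classes $a,b_0,\ldots,b_q\in G_q$. Let $h_T$ be the product of the $h_l$ with $l\in T$ in increasing order, and let $c_T=\prod_{l\notin T}(-b_l^{\,q-l})$. Denote by $\oD$ the reduction of $D$ to $\Z[G]^n$. For $0\le j\le q-1$ expand $\sum_Tc_T(ab_T)^j\oD(gh_T)$ with the product rule. The coefficient of $\oD g$ is $a^j\prod_l(b_l^{\,j}-b_l^{\,q-l})=0$. The coefficient of $\oD h_i$ is
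$$a^{j+1}b_i^{\,j}\prod_{l<i}(b_l^{\,j+1}-b_l^{\,q-l})\prod_{l>i}(b_l^{\,j}-b_l^{\,q-l}).$$
If $q-j>i$, the factor $l=q-j$ vanishes. Otherwise the factor $l=q-j-1$ vanishes. Adding over $j$ and multiplying by $k/q$ we obtain $\sum_Tc_T\oD((gh_T)^k)=0$.

By Magnus' theorem, a product of conjugates of the elements $(gh_T)^{\pm k}$, with signs given by the $c_T$, lies in $M_{A^k}'$. This group is contained in $\Sigma M'$, because $M_{A^k}=M^kM'$ and $\CC$ is central. Hence $\sum_T(-1)^{|T|}\kappa(ab_T)=0$.
\end{proof}

\begin{teo}\label{growth}
Let $k\ge2$ and let $Q=p^e$ be the largest prime power dividing $k$. There is a constant $C_k$ such that for every $n\ge 2$,
$$\frac1{en}\binom nQ\le\wid_k(\M_n)\le C_kn^{Q-1}.$$
\end{teo}
\begin{proof}
\textit{Step 1. The upper bound.} Fix $q$ and a basis $y_1,\ldots,y_n$ of $G_q$. Let $S$ be the set of products of at most $q-1$ of these elements, with repetitions allowed, so $|S|=O(n^{q-1})$. By Lemma \ref{poly} and Newton's interpolation formula, $\nu_q(S)$ spans $V_q$. In the same way, the subgroup generated by $\kappa(G_q)$ is generated by $\kappa(S)$ and the values on the $y_i$ of the map
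$$\delta(b_1,\ldots,b_q)=\Delta_{b_1}\ldots\Delta_{b_q}\kappa(1).$$
The map $\delta$ is a homomorphism in each variable. Thus an integer combination of its values is a sum of $n^{q-1}$ terms $\delta(y_{i_1},\ldots,y_{i_{q-1}},b)$. Since $j\kappa(a)=\kappa(a^j)$, every element of the subgroup is a sum of $|S|+2^qn^{q-1}$ values of $\kappa$. Add the elements of $S$ and their inverses, do this for every $q$, and apply Lemma \ref{reduction}.

\textit{Step 2. The lower bound.} Let $\zeta$ be a primitive $Q$-th root of unity. For $T\subseteq\{1,\ldots,n\}$ with $|T|=Q$, let $\chi_T(X_i)$ be $\zeta$ if $i\in T$ and $1$ otherwise. By Equation (\ref{eqchar}),
$$\lambda_T(w)=\tfrac1k\chi_T(\partial_{\min T}w)\in\Z[\zeta]/\langle\zeta-1\rangle=\FF_p$$
defines a homomorphism on $M^k$. The value $\lambda_T(g^k)$ is the exponent of $x_{\min T}$ in $g$ if $\chi_T(\overline g)=1$, and it is $0$ otherwise. So $\lambda=(\lambda_T)_T$ takes at most $Q^n$ values on $k$-th powers. If $|T'|=Q$ and $g=\prod_{i\in T'}x_i$, then $\chi_T(\overline g)=1$ only when $T=T'$ or $T\cap T'=\emptyset$. Thus $\lambda_T(g^k)$ is $1$ for $T=T'$ and $0$ for the other $T$, and $\lambda$ is onto. If $m$ is the width, $Q^{nm}\ge p^{\binom nQ}$.
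\end{proof}

\section{Higher powers in $\M_2$}\label{sectwo}

From now on $n=2$. A \textit{line} of $G_q$ is a cyclic subgroup of order $q$. Each element of $G_q$ lies in a line. For a subgroup $H\leqslant G_q$, $N_H\in\Z[G_q]$ denotes the sum of its elements.

Let $\chi\ne1$ be a character and suppose $\chi(\overline g)=1$. Since $\sum(X_i-1)\partial_ig=\overline g-1$, there is a unique number $\omega_\chi(g)$ such that $\chi(Dg)=\omega_\chi(g)\chi(D[x,y])$. The map $\omega_\chi$ is a homomorphism, and $\omega_\chi(z)=\chi(P_z)$ for $z\in M'$. For $\chi^k=1$, Equation (\ref{eqchar}) becomes
\begin{equation}\label{eqomega}
\tfrac1k\,\omega_\chi(w)=\sum_{i:\ \chi(a_i)=1}\omega_\chi(g_i).
\end{equation}
For each prime $p$ we fix a maximal ideal $\mathfrak p\ni p$ of the ring of algebraic integers.

\begin{lema}\label{omega}
(i) Suppose $\chi$ has order $p^e>1$ and $\chi(\overline g)=1$. Then $\omega_\chi(g)$ is an algebraic integer if and only if $\overline g\in A^p$.

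(ii) Let $p$ be odd and let $\theta$ be a character of order prime to $p$. Suppose $\overline g\in A^p$ and $\theta(\overline g)=1$. Then $\omega_{\theta\chi}(g)$ is $\mathfrak p$-integral for every $\chi$ of order $p$, and its class modulo $\mathfrak p$ does not depend on $\chi$.
\end{lema}
\begin{proof}
(i) Let $\zeta$ generate the image of $\chi$. The coordinates of $\chi(D[x,y])$ generate the ideal $\langle\zeta-1\rangle$ of $\Z[\zeta]$. Modulo this ideal, $\chi(Dg)$ is the vector of exponents of $\overline g$ modulo $p$.

(ii) If $\theta\ne1$, some coordinate of $\theta(D[x,y])$ is not in $\mathfrak p$, and $\theta\chi\equiv\theta$ modulo $\mathfrak p$. The claim follows. If $\theta=1$, write $g=x^{pi}y^{pj}u$ with $u\in M'$. The vectors $\chi(Dx^p)$ and $\chi(Dy^p)$ are divisible by $p$, and $p/(\zeta-1)\in\mathfrak p$ because $p$ is odd. Thus $\omega_\chi(g)\equiv P_u(1,1)$.
\end{proof}

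\subsection{Odd primes}

\begin{teo}\label{prime}
If $p$ is an odd prime, then $\wid_p(\M_2)=2p$.
\end{teo}
\begin{proof}
The group $G=A/A^p$ has $p+1$ lines $L_0=\langle X\rangle,L_1,\ldots,L_p$. The image of $\Sigma$ in $\Z[G]$ is generated by $p$ and the $N_{L_j}$, and
\begin{equation}\label{eqlines}
\textstyle\sum_jN_{L_j}=p+N_G.
\end{equation}
Note that $N_G$ is a multiple of each $N_{L_j}$.

\textit{Step 1. An element which needs $2p$ powers.} Take $z\in\Sigma M'$ such that the image of $P_z$ in $\Z[G]$ is $\sum_{j=1}^pjN_{L_j}$. Suppose $w=x^pz$ is equal to $g_1^p\ldots g_m^p$. Let $\chi_j$ be a character of $G$ with kernel $L_j$, and let $m_j$ be the number of indices $i$ such that $a_i$ generates $L_j$. The left hand side of (\ref{eqomega}) is $\omega_{\chi_0}(x)$ for $\chi=\chi_0$, and it is $j$ for $\chi=\chi_j$, $j\ge1$. By Lemma \ref{omega} (i), $m_0\ge1$ and $m_j\ne1$ for $j\ge1$.

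If no $m_j$ is zero, then $m\ge2p+1$. If $m_j=0$, then $j=\sum_{a_i\in A^p}\omega_{\chi_j}(g_i)$. So some $a_i$ lies in $A^p$, and by Lemma \ref{omega} (ii) there is only one such $j$. Then $m\ge1+2(p-1)+1=2p$.

\textit{Step 2. The elements which are non-trivial in $\CC/p\CC$.} Write the class of $w\in M^p$ as $\sum\kappa(b_j)$ with $b_j\in L_j$, and suppose that some $b_j\ne1$. Make a list with the non-trivial $b_j$. Add pairs $a,a^{-1}$ of generators of other lines until at least $p$ lines occur. The list has at most $2p-1$ terms.

Three terms in different lines can be lifted to a generating set of $A$. Indeed, lift the first to a primitive element and the second arbitrarily. The quotient of $A$ by these two is cyclic of order prime to $p$, and some lift of the third generates it. Lift the other terms, and add an element of $A^p$ so that the values of $\kappa$ add up to the class of $w$ in $\CC$. The ideal $J$ of Lemma \ref{absorb} contains $I_{A^p}$, $p$ and all but at most one of the $N_{L_j}$. By (\ref{eqlines}), $J=\Sigma$. Thus $w$ is a product of $2p$ $p$-th powers.

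\textit{Step 3. The remaining elements.} Now $w=zg^p$ with $\overline g\in A^p$ and $z\in\Sigma M'$. The image of $P_z$ in $\Z[G]$ has the form $pf+\sum f_jN_{L_j}$. Two of the $p+1$ coefficients, say $f_s$ and $f_t$, have the same augmentation modulo $p$. Choose a monomial $a$ generating each of the other $p-1\ge2$ lines. Since $SL_2(\Z)\to SL_2(\FF_p)$ is onto, we can assume that two of these monomials form a basis of $A$. Let $J$ be generated by $\nu_p(\overline g)$ and the corresponding $\nu_p(a)$. It contains $I_{A^p}$ and $p$, and $N_{L_s}=-N_{L_t}$ in $R/J$ by (\ref{eqlines}). This element is fixed by $L_sL_t=G$ and killed by $p$. Hence $P_z\equiv(f_s-f_t)N_{L_s}\equiv0$ modulo $J$. Write $g^p$ as a product of $2p-1$ $p$-th powers by inserting a pair $h^ph^{-p}$ with $\overline h=a$ for each $a$, and apply Lemma \ref{absorb}.
\end{proof}

\subsection{The subgroups of order $q$}

Fix $q=p^e$. Let $\Omega_r=\{a\in G_q\ |\ a^{p^r}=1\}$. For $H\leqslant G_q$ let $r(H)$ be the largest $r\le e$ such that $\Omega_r\leqslant H$. Then $H/\Omega_{r(H)}$ is cyclic. Let $\HH$ be the set of subgroups of order $q$. For $H\ne H'$ in $\HH$ we have
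\begin{equation}\label{eqstar}
r(H')\ge r(H)\quad\Longrightarrow\quad\Omega_{r(H)+1}\leqslant HH'.
\end{equation}
This is clear if the inequality is strict. Otherwise $HH'/\Omega_{r(H)}$ has two different subgroups of the same order, so it is not cyclic.

For $i\ge1$ let $\mathbb P_i$ be the set of the $p^i+p^{i-1}$ homomorphisms $\ell:A\to\Z$ with $(\ell(X),\ell(Y))$ equal to $(1,\lambda)$, or to $(\lambda,1)$ with $p|\lambda$, where $0\le\lambda<p^i$. Let $\mathbb P_0$ contain only $(1,0)$. The subgroups $H\in\HH$ with $r(H)=r\le e/2$ correspond bijectively to the elements $\ell\in\mathbb P_{e-2r}$: the subgroup $H$ is the image of $\{a^{p^r}\ |\ \ell(a)\equiv0\bmod p^{e-2r}\}$. In particular $|\HH|=\sigma(q)$.

Define $\chi_H(a)=\zeta_H^{\ell(a)}$, where $\zeta_H$ is a primitive root of unity of order $p^{e-r}$. This character is trivial on $H$ and non-trivial on $\Omega_{r+1}$. If $H$ is a line, it is the kernel of $\chi_H$. By (\ref{eqstar}),
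\begin{equation}\label{eqtri}
\chi_H(N_H)=q,\qquad\chi_H(N_{H'})=0\quad\textrm{for } H'\ne H \textrm{ with } r(H')\ge r(H).
\end{equation}

\begin{lema}\label{hecke}
(i) The ideal $\Sigma_q$ is generated by the elements $N_H$ with $H\in\HH$.

(ii) If $k=q$, then $\oD(M^q)=\sum_{H\in\HH}N_H\oD(M_H)$, where $M_H$ is the preimage of $H$ in $M$.
\end{lema}
\begin{proof}
For $|H|\le q$ put $n_H=\frac q{|H|}N_H$. Thus $\nu_q(a)=n_{\langle a\rangle}$, and $\oD(g^q)=n_{\langle \overline g\rangle}\oD g$ when $k=q$. If $|H|<q$, then $H^*=\{a\ |\ a^p\in H\}$ satisfies $H^*/H\cong(\Z/p)^2$. Let $H_0,\ldots,H_p$ be the intermediate subgroups. As in (\ref{eqlines}),
\begin{equation}\label{eqhecke}
\textstyle\sum_in_{H_i}=n_H+\frac q{p|H|}N_{H^*},
\end{equation}
and the last term is a multiple of each $n_{H_i}$. By downward induction on $|H|$, $n_H$ lies in the ideal generated by the $N_{H'}$ with $H\leqslant H'\in\HH$. This gives one inclusion in (i) and in (ii).

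For the other inclusions we prove, for every $H'$ with $|H'|\le q$, that $n_{H'}\in\Sigma_q$ and that $n_{H'}\oD(M_{H'})\subseteq\oD(M^q)$ if $k=q$. We use induction on $r=r(H')$. If $r=0$, $H'$ is cyclic, $M_{H'}$ is generated by the elements whose class generates $H'$, and both claims are clear. If $r\ge1$, at least two subgroups $H$ of index $p$ in $H'$ do not contain $\Omega_r$. For such an $H$, the group $H'=H\Omega_r$ is the only $H_i$ which contains $\Omega_r$. By (\ref{eqhecke}) and induction, $n_{H'}\in\Sigma_q$ and $n_{H'}\oD(M_H)\subseteq\oD(M^q)$. Finally, $g\mapsto n_{H'}\oD g$ is a homomorphism on $M_{H'}$, and this group is generated by two of the $M_H$.
\end{proof}

For $a\in G_q$ let $\vv(a)$ be the vector over $\FF_p$, indexed by the characters of $G_q$, whose coordinate $\chi$ is $1$ if $\chi(a)=1$ and $0$ otherwise. It depends only on $\langle a\rangle$. The \textit{rank} of a subset $S\subseteq G_q$ is the dimension of the span of $\vv(S)$.

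\begin{lema}\label{rank}
(i) $G_q$ has rank $\sigma(q)$, and $\nu_q(S)$ spans $V_q$ if $S$ has rank $\sigma(q)$.

(ii) The vectors of the lines are linearly independent.

(iii) The set of elements of order smaller than $q$ has rank $\sigma(q)-q$.
\end{lema}
\begin{proof}
The map $f\mapsto(\chi(f)/q\bmod\mathfrak p)_\chi$ is well defined on $V_q$ and takes $\nu_q(a)$ to $\vv(a)$. By (\ref{eqtri}) the images of the $N_H$, $H\in\HH$, are independent, and by Lemma \ref{hecke} these elements span $V_q$. This proves (i) and (ii). Since $\chi(a^p)=\chi^p(a)$, the rank in (iii) is the rank of $G_{q/p}$, which is $\sigma(q/p)=\sigma(q)-q$.
\end{proof}

\subsection{Arbitrary exponents}

\begin{teo}\label{asym}
Let $\mu(k)=Q+\sum_q\sigma(q)$. Then $\wid_k(\M_2)\le\mu(k)+5$ for every $k\ge2$, and $\wid_k(\M_2)/\mu(k)\to1$ as $k\to\infty$.
\end{teo}
\begin{proof}
\textit{Step 1. The upper bound.} Write the class of $w\in M^k$ in $\CC/k\CC$ as $\sum_q\sum_L\kappa(b_L)$, where $L$ runs over the lines of $G_q$ and $b_L\in L$. Fix $q$. The elements $b_L$ which generate their line have independent vectors. Extend them to a set $S_q$ of size and rank $\sigma(q)$, adding first as many elements of order smaller than $q$ as possible, and then generators of lines. By Lemma \ref{rank} (iii), at most $q$ of the latter are added.

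We subtract $\sum_{a\in S_q}\kappa(a)$ from the class of $w$, by dividing a suitable $b_L$ by each $a\in S_q$. We do this first for the elements of order smaller than $q$, which does not change which $b_L$ generate their lines. If a line $L$ has no generator in $S_q$, then $b_L\in L^p$. For $e=1$ this means $b_L=1$. For $e\ge2$ take another line $L'$ containing $L^p$. The coordinates $\chi_L$ and $\chi_{L'}$ of $\vv(a)$ differ exactly when $a$ generates $L$ or $L'$. Hence $L'$ has a generator in $S_q$, and we can move $b_L$ into $b_{L'}$.

Thus we may assume that $b_L=1$ for the lines with no generator in $S_q$. Now replace the generators $b_L$ in $S_q$ by their modified values, which generate the same lines, and subtract the elements of $S_q$ of order $q$. At most $q$ values of $\kappa$ on $G_q$ remain. Since $\kappa(a)=\sum_q\kappa(a_q)$, the remainders for all the $q$ together form a sum of $Q$ values of $\kappa$ on $G$. Lemma \ref{reduction} gives the bound $\mu(k)+5$.

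\textit{Step 2. The choice of an element.} By (\ref{eqtri}), the numbers $\chi_H(f_q)/q\in\Z[\zeta_H]$, $H\in\HH$, can be prescribed arbitrarily for an element $f_q\in\Sigma_q$. If $e=1$ we give them the values $1,2,\ldots,p+1$.

If $e\ge2$, let $j=1$ for $e=2$ and $j=\lfloor e/2\rfloor+1$ for $e\ge3$. Then $j<e$ and $p^j\le q^{3/4}$. We keep only the $H\in\HH$ with $e-2r(H)\ge j$. Fewer than $2p^{j-1}$ subgroups are discarded, and the remaining characters $\chi_H$ have order greater than $p^j$. We divide these subgroups into $|\mathbb P_j|$ \textit{classes} according to the reduction of $\ell$ modulo $p^j$. A class has $p^{e-j}+p^{e-j-2}+\ldots\le p^j$ members, where the sum runs over the non-negative exponents (for $e=2$ it is just $p$). Number the members of each class $0,1,2,\ldots$, and require that $\chi_H(f_q)/q=(\zeta_H-1)^h$ if $H$ has number $h$.

Let $\gamma_q$ be an integer congruent to $1$ modulo $p$ and divisible by the other primes of $k$. Take $z\in\Sigma M'$ such that the image of $P_z$ in $\Z[G]$ is $\sum_q\gamma_q\frac kqf_q$. Let $\theta$ be a character of $G/G_q$ and $\chi$ a character of $G_q$, both seen as characters of $G$. Then
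\begin{equation}\label{eqvalues}
\tfrac1k(\theta\chi)(P_z)\equiv\tfrac1q\chi(f_q)\pmod p.
\end{equation}
Suppose that $z=g_1^k\ldots g_m^k$, and put $\delta(q)=2(e+2)q^{3/4}$.

\textit{Step 3. For all $q$ and $\theta$, the set $S=\{(a_i)_q\ |\ \theta(a_i)=1\}$ has rank at least $\sigma(q)-\delta(q)$.} This is trivial for $q=2$. Let $q=p$ be odd. By (\ref{eqomega}) and Lemma \ref{omega} (ii), the class of $\frac1k\omega_{\theta\chi_L}(z)$ modulo $\mathfrak p$ is the same for all the lines $L$ with no generator in $S$. By (\ref{eqvalues}) there are at most two such lines, so the rank is at least $p-1$.

Let $e\ge2$ and fix a class $\mathcal K$. Put $\Lambda=\overline\FF_p[T]/(T-1)^{p^j}$ and fix a ring homomorphism from $\Z[\theta(A)]$ to $\overline\FF_p$. For $H\in\mathcal K$ it extends to a map $\Z[\theta(A),\zeta_H]\to\Lambda$ with $\zeta_H\mapsto T$, because $\zeta_H$ has order greater than $p^j$. Since $T^{p^j}=1$, the composition $\rho:R\to\Lambda$ of this map with $\theta\chi_H$ is the same for every $H\in\mathcal K$. As $\ell(X)$ or $\ell(Y)$ is $1$, for one of the two derivatives $\partial$ the element $\epsilon=\rho(\partial[x,y])$ is a unit or a unit times $T-1$. By (\ref{eqchar}) and (\ref{eqvalues}), if $H$ has number $h$,
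$$(T-1)^h\epsilon=\sum_{i:\ \theta(a_i)=1,\ \chi_H(a_i)=1}\rho(\partial g_i).$$
The left hand sides span a space of dimension at least $|\mathcal K|-1$. Therefore, the restrictions of the vectors in $\vv(S)$ to the coordinates $\chi_H$, $H\in\mathcal K$, span a space of dimension at least $|\mathcal K|-1$.

Let $S'\subseteq S$ give a basis of the span of $\vv(S)$. Each $a\in S'$ is the class of $b^{p^s}$ for some $s\ge 0$ and $b\in A\smallsetminus A^p$. There is only one class in which $\ell(b)\equiv0$ modulo $p^j$. In any other class the $p$-adic valuation of $\ell(b)$ is constant, so there the coordinate $\chi_H$ of $\vv(a)$ depends only on $r(H)$. In each class, the vectors with this property span a space of dimension at most $e$. Adding over the classes, $\sum(|\mathcal K|-1)\le|S'|+e|\mathbb P_j|$. Hence $|S'|\ge\sigma(q)-(e+2)|\mathbb P_j|\ge\sigma(q)-\delta(q)$.

\textit{Step 4. Counting.} Let $\mathcal L$ be the set of indices $i$ such that $(a_i)_Q$ generates a line of $G_Q$, and let $t$ be the number of lines obtained. Step 3 for $\theta=1$ and Lemma \ref{rank} (iii) give $t\ge Q-\delta(Q)$. The numbers $\frac1k\omega_{\chi_L}(z)$ are algebraic integers. So, by (\ref{eqomega}) and Lemma \ref{omega} (i), no line is obtained exactly once. Thus $|\mathcal L|\ge2t$.

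Let $o_{i,q}$ be the order of $(a_i)_q$. The proportion of characters $\theta$ of $G/G_q$ with $\theta(a_i)=1$ is $o_{i,q}/\prod_{q'}o_{i,q'}$. Define $\alpha_{i,q}$ to be this number if $o_{i,q}>1$, and $0$ otherwise. Averaging Step 3 over $\theta$ we obtain
$$\sigma(q)-\delta(q)-1\le\sum_i\alpha_{i,q}\quad(q\ne Q),\qquad\sigma(Q)-\delta(Q)-1\le t+\sum_{i\notin\mathcal L}\alpha_{i,Q}.$$
A sum of integers greater than $1$ is at most their product. Hence $\sum_q\alpha_{i,q}\le1$ for every $i$, and $\sum_{q\ne Q}\alpha_{i,q}\le1/Q$ for $i\in\mathcal L$. Adding the inequalities above,
$$\sum_q(\sigma(q)-\delta(q)-1)\le t+m-|\mathcal L|+\frac mQ\le\Big(1+\frac1Q\Big)m-Q+\delta(Q).$$
When $k\to\infty$ we have $Q\to\infty$. Since the numbers $q$ are distinct and $\delta(q)=o(q)$, also $\sum_q(\delta(q)+1)=o(\sum_qq)$. Therefore $m\ge(1-o(1))\mu(k)$.
\end{proof}

\section{The index of the subgroup of $q$-th powers}\label{secorder}

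Let $k=q=p^e$. For $H\leqslant G$, the group $Z_H=N_H\oD(M_H)$ is the lattice of $H$-invariant $1$-cycles in the Cayley graph of $G$, a square grid on the torus. Since $M_{A^q}'\leqslant M^q$, Lemma \ref{hecke} (ii) characterizes the products of $q$-th powers in $\M_2$. They are the elements whose path in this grid is closed and is a sum of cycles, each invariant under a group of $q$ translations. We use this to count the cosets of $M^q$.

\begin{teo}\label{order}
Let $q=p^e$ and $s=\frac{q-1}{p-1}$. The free metabelian group $\M_2/\M_2^q$ of rank $2$ and exponent $q$ has order $p^N$, where
$$N=\frac{eq^2-qs}2-ps+3e.$$
\end{teo}
\begin{proof}
The order is $q^2|Z_1:\sum_{H\in\HH}Z_H|$, and we compute the index from volumes in $\mathbb R[G]^2$. The squared covolume of the lattice of integral cycles of a connected graph is its number of spanning trees \cite{BHN}. If $d=|G:H|$, then $Z_H$ has rank $d+1$ and it is the lattice of cycles of the Cayley graph of $G/H$, scaled by $|H|^{1/2}$. By Kirchhoff's theorem,
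\begin{equation}\label{eqvol}
\mathrm{vol}(Z_H)^2=|H|^{d+2}q^{-2}\prod_{\chi\ne1,\ \chi|_H=1}\big(|\chi(X)-1|^2+|\chi(Y)-1|^2\big).
\end{equation}

Enumerate $\HH=\{H_1,\ldots,H_{\sigma(q)}\}$ with $r(H_i)$ non-increasing. Let $i\ge2$ and $r=r(H_i)$. Then $2r<e$, and $E_i=H_i\Omega_{r+1}$ has order $pq$. By (\ref{eqstar}), $E_i\leqslant H_iH_j$ for every $j<i$. Moreover $E_i$ contains some $H_j$ with $j<i$. Indeed, if $e\ge2r+2$ we take a subgroup of order $q$ between $\Omega_{r+1}$ and $E_i$, and if $e=2r+1$ we take $H_1$. Thus a character is trivial on $H_i$ and non-trivial on $E_i$ if and only if $H_i$ is the first subgroup in the list on which it is trivial.

It follows that $U=\sum_{j<i}Z_{H_j}$ contains $Z_{E_i}$, and that the orthogonal complement of $Z_{E_i}$ in $\mathbb RZ_{H_i}$ is orthogonal to $U$. Since $Z_{H_i}/Z_{E_i}$ is torsion-free,
$$\mathrm{vol}(U+Z_{H_i})=\mathrm{vol}(U)\,\mathrm{vol}(Z_{H_i})/\mathrm{vol}(Z_{E_i}).$$
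Every character is trivial on some member of $\HH$. So $\sum_HZ_H$ has full rank in $Z_1$, and each $\chi\ne1$ contributes its factor in (\ref{eqvol}) exactly once to the squared covolume. These factors cancel with those of $\mathrm{vol}(Z_1)^2$, and we obtain
$$\Big|Z_1:\sum_HZ_H\Big|^2=\frac{q^{q\sigma(q)+2}}{\big((pq)^{q/p}p^2\big)^{\sigma(q)-1}}.$$
Since $\sigma(q)=q+s=ps+1$, this is $p$ raised to $eq^2-qs-2ps+2e$.
\end{proof}

For $q=4,8,9,16$ the orders are $2^{10}$, $2^{63}$, $3^{57}$ and $2^{374}$. The best bound for $q=16$ recorded in \cite{Bar2} is Newman's upper bound $2^{376}$.

\section*{List of symbols}

\begin{tabular}{l l}
$\wid_k(\Gamma)$ & the width of $\Gamma^k$ with respect to $k$-th powers\\
$M=\M_n$, $A$, $R$ & the free metabelian group, $M/M'$ and $\Z[A]$\\
$q=p^e$, $Q$ & the prime power factors of $k$, and the largest one\\
$G$, $G_q$ & $A/A^k$ and its Sylow subgroups\\
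$D$, $\oD$ & the Fox derivatives over $R$ and over $\Z[G]$\\
$P_z$ & the winding invariant of $z\in\M_2'$\\
$\nu_k(a)$, $\Sigma$ & $1+a+\ldots+a^{k-1}$ and the ideal these generate\\
$\CC$, $\kappa(\overline g)$ & $M^k/\Sigma M'$ and the class of $g^k$\\
$\HH$, $N_H$ & the subgroups of order $q$ of $G_q$, the sum of the elements of $H$
\end{tabular}

\end{document}
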